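\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\p}{\partial}
\newcommand{\de}{\mathrm{d}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\bk}{{\boldsymbol\kappa}}
\newcommand{\Lk}{L^{\bk}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\mbn}{\mathbf{n}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\mbv}{\mathbf{v}}
\newcommand{\mbw}{\mathbf{w}}
\newcommand{\mbI}{\mathbf{I}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\mbzero}{\mathbf{0}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
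\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\iDiv}{\mathcal{D}\mathrm{iv}}
\newcommand{\wt}{\widetilde}

\title{Moving Frames: A Short Proof for Difference\\
and Differential-Difference Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of White and Hydon's formulas for the invariant
Euler--Lagrange equations and equivariant Noether conservation laws of partial difference
and differential-difference Lagrangians. The Euler--Lagrange equations are read off from the
adjoint of a product of three operators. Once the coefficients of the symmetry generator are
treated as variables, the components of the conservation law are invariants, and their
equivariance is an instance of the replacement rule. No sum over the lattice, Maurer--Cartan
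invariant or curvature matrix is needed. With one extra term, the proof also applies to frames
that are not projectable.
\end{abstract}

\section{Introduction}

The equivariant moving frames of Fels and Olver \cite{FO} turn a problem with a Lie group of
symmetries into a problem about invariants. They are particularly useful in the calculus of
variations. Kogan and Olver \cite{KO} obtained Euler--Lagrange differential equations from an
invariant Lagrangian without returning to the original variables. Mansfield \cite{M} and
Gon\c{c}alves and Mansfield \cite{GM1,GM2} wrote Noether's conservation laws as products of
invariants with the adjoint matrix of the frame.

The corresponding results for ordinary difference equations are due to Mansfield et
al.~\cite{MRHP}. White and Hydon \cite{WH} extended them to partial difference equations
(P$\Delta$Es), and to differential-difference equations (D$\Delta$Es) with one continuous
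independent variable and a projectable frame. Their main result has three parts:
\begin{itemize}\itemsep=0pt
\item[(a)] a formula for the invariantized Euler--Lagrange equations
\cite[Propositions 4.1 and 7.1]{WH};
\item[(b)] a formula for Noether's conservation laws \cite[Propositions 5.1 and 7.2]{WH};
\item[(c)] the equivariance of every component of these laws
\cite[Corollaries 5.2 and 7.3]{WH}.
\end{itemize}
To prove (a), they integrate and sum by parts in both the original and the invariant variables,
sum the difference over the whole lattice, and appeal to the arbitrariness of the variation.
To prove (c), they rewrite every shift and derivative of the frame as an invariant multiple of
the frame. This uses Maurer--Cartan invariants, a matrix representation, and successive
elimination from the derivatives of a curvature matrix. The two types of equation are treated
in turn.

The proof below treats both types together and needs neither of these arguments. For (a), the
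linearization of the Lagrangian is a product of operators, and we take its adjoint. For (c), we
adjoin the coefficients $c^r$ of a general generator $c^r\mbv_r$ to the variables on which the
group acts. The adjoint matrix of the frame then occurs only in the normalized invariants
$\iota(c^r)$. Shifts and invariant derivatives of these are again invariants, so there is no
need to calculate them.

The ingredients have precedents. The expression of the Euler operator as an adjoint
linearization is classical \cite{K,O}; Kruglikov, Schneider and Steneker \cite{KSS} use it to
explain the invariance of Euler--Lagrange equations for curves. Invariance under a simultaneous
action on the fields and the Lie algebra is a form of the familiar equivariance of momentum
maps \cite{GIMM,MW}. The closest moving frame work is by Gon\c{c}alves and Mansfield, who compute
adjoint matrices from an action on the coefficients $c^r$ \cite{GM1} and study the group action
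on differential conservation laws \cite{GM2}. Our contribution is to invariantize these
coefficients along with the other variables. The substitution that gives (b) is Noether's, and
is used here as in \cite{WH}.

Section~\ref{sec2} fixes the notation and Section~\ref{sec3} introduces the auxiliary
variables. Part (a) is proved in Section~\ref{sec4}, and parts (b) and (c) in
Section~\ref{sec5}; no result of \cite{WH} is assumed. A Lagrangian from \cite{WH} serves as a
running example. Section~\ref{sec6}, which is not needed for (a)--(c), removes the restriction
to projectable frames.

\section{The basic ingredients}\label{sec2}

\subsection{Prolongation space and formal adjoints}

The independent variables are $x\in\mathbb{R}$ and $\mbn\in\mathbb{Z}^m$, and the dependent
variables are $\mbu\in\mathbb{R}^q$. The prolongation space \cite{PH} has coordinates
$z=\bigl(x,\mbn,(u^\alpha_{j;\mbK})\bigr)$, where $u^\alpha_{j;\mbK}$ stands for the $j$th
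$x$-derivative of $u^\alpha=u^\alpha_{0;\mbzero}$ at $\mbn+\mbK$. Functions are smooth and depend
on finitely many coordinates, and repeated indices are summed. The total derivative and the
shifts,
\[
D=\p_x+u^\alpha_{j+1;\mbK}\,\p_{u^\alpha_{j;\mbK}},\qquad
\s_\mbI\colon\ f\bigl(x,\mbn,(u^\alpha_{j;\mbK})\bigr)\mapsto
f\bigl(x,\mbn+\mbI,(u^\alpha_{j;\mbK+\mbI})\bigr),
\]
commute. With $\s_i$ denoting the unit shift in $n^i$, the divergence of
$A=(A^0;A^1,\dots,A^m)$ is $\Div(A)=DA^0+\sum_{i=1}^m(\s_i-\id)A^i$.

An \emph{operator} is a finite sum $P=p^{j;\mbK}(z)D^j\s_\mbK$. Its formal adjoint,
$P^\dagger f=(-D)^j\s_{-\mbK}\bigl(p^{j;\mbK}f\bigr)$, obeys the usual rule
$(P_1P_2)^\dagger=P_2^\dagger P_1^\dagger$ (see \cite{PH}). The variation of $f(z)$ is
\[
f'=\frac{\p f}{\p u^\alpha_{j;\mbK}}\,w^\alpha_{j;\mbK},
\]
where the $w^\alpha_{j;\mbK}=D^j\s_\mbK w^\alpha$ are new coordinates. The prime commutes with
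$D$ and $\s_\mbK$; one may regard it as differentiation with respect to a parameter on which
$\mbu$ depends. There are unique operators $P_\alpha$ such that $f'=P_\alpha w^\alpha$, so the
definition of the Euler operator reads
\begin{equation}\label{euler}
\E_{u^\alpha}(f):=(-D)^j\s_{-\mbK}\frac{\p f}{\p u^\alpha_{j;\mbK}}=P_\alpha^\dagger(1),
\qquad\text{where}\quad f'=P_\alpha w^\alpha.
\end{equation}

\subsection{Point transformations}

As in \cite{PH,WH}, an $R$-dimensional Lie group $G$ acts on the left by transformations
$g\cdot(x,\mbn,\mbu)=\bigl(\wt x(x),\mbn,\wt\mbu(x,\mbn,\mbu)\bigr)$. Write $J=\de\wt x/\de x$
and $\wt f(z)=f(g\cdot z)$. The action is prolonged by
$\wt u^\alpha_{j;\mbK}=\s_\mbK(J^{-1}D)^j\wt u^\alpha$, so that
\begin{equation}\label{prol}
\wt{Df}=J^{-1}D\wt f,\qquad \wt{\s_\mbK f}=\s_\mbK\wt f.
\end{equation}
Let $\mbv_r=\xi_r(x)\p_x+\eta^\alpha_r(x,\mbn,\mbu)\p_{u^\alpha}$, $r=1,\dots,R$, be a basis of
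generators, with characteristics $Q^\alpha_r=\eta^\alpha_r-\xi_ru^\alpha_{1;\mbzero}$. They act
on functions by the standard prolongation formula \cite{O,PH},
\begin{equation}\label{prv}
\mbv_r(f)=\xi_rDf+\frac{\p f}{\p u^\alpha_{j;\mbK}}\,D^j\s_\mbK Q^\alpha_r.
\end{equation}
The adjoint representation $\bigl(a^s_r(g)\bigr)$ of $G$ expresses the generators in the
transformed coordinates:
\begin{equation}\label{ad}
\mbv_r=a^s_r(g)\bigl\{\xi_s(\wt x)\p_{\wt x}
+\eta^\alpha_s(\wt x,\mbn,\wt\mbu)\p_{\wt u^\alpha}\bigr\}.
\end{equation}

\subsection{Frames and invariant operators}\label{frames}

A (right) \emph{moving frame} is a $G$-valued function $\rho$ such that
$\rho(g\cdot z)=\rho(z)g^{-1}$. We work on a domain where $\rho$, and the finitely many shifts
of it that occur, are defined. The \emph{invariantization} of $f$ is
$\iota(f)=\wt f\,|_{g=\rho}$. It is invariant, because
$\rho(g\cdot z)\cdot(g\cdot z)=\rho(z)\cdot z$. The map $\iota$ preserves sums and products, and
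setting $g=\rho$ in $\wt f=f$ gives the \emph{replacement rule} \cite{FO}:
\begin{equation}\label{rep}
f=\iota(f)\qquad\text{for every invariant } f.
\end{equation}
Define
\[
\mcJ=J\big|_{g=\rho},\qquad
\Theta^\alpha_\gamma=\frac{\p\wt u^\alpha}{\p u^\gamma}\bigg|_{g=\rho},\qquad
\iota(\de x)=\mcJ\de x,\qquad \mcD=\mcJ^{-1}D.
\]
Both Jacobians are invertible. As $\rho(\rho(z)\cdot z)$ is the identity, $\iota(\mcJ)=1$ and
$\iota(\Theta^\alpha_\gamma)=\delta^\alpha_\gamma$. The chain rule applied to
$\rho(z)=\rho(g\cdot z)g$ gives $\mcJ=\wt\mcJ J$. So, by \eqref{prol}, $\mcD$ and the shifts map
invariants to invariants. The same is therefore true of every \emph{invariant operator}, that
is, every sum of products of $\mcD$, shifts and multiplications by invariant functions of $z$.

The frame is \emph{projectable} if $\iota(x)$ and $\mcJ$ depend on $x$ only.\footnote{Both
properties are used in \cite[Section 7]{WH}. We put both in the definition because the first
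does not imply the second; see Example~\ref{chain}.} The adjoint and divergence relative to
$\iota(\de x)$ are
\[
P^*=\mcJ^{-1}\circ P^\dagger\circ\mcJ,\qquad
\iDiv(A)=\mcJ^{-1}\Div\bigl(A^0;\mcJ A^1,\dots,\mcJ A^m\bigr).
\]
The star reverses products and fixes multiplication operators, and $\mcD^*=-\mcD$. Moreover,
$\s_\mbK^*$ is $\s_{-\mbK}$ multiplied on the left by the invariant $(\s_{-\mbK}\mcJ)/\mcJ$,
which is $1$ for a projectable frame. Integration and summation by parts take the form
\[
f\,\mcD h=(\mcD^*f)h+\mcD(fh),\qquad
f\,\s_ih=(\s_i^*f)h+\mcJ^{-1}(\s_i-\id)\{\mcJ(\s_i^*f)h\};
\]
for a backward shift, replace $f$ and $h$ by $(\s_i^{-1})^*f$ and $\s_i^{-1}h$. If $P$ and
$f(z)$ are invariant, repeated use of these rules gives invariant operators $B^i$ such that,
for all $h$,
\begin{equation}\label{parts}
f\,Ph=(P^*f)h+\iDiv\bigl(B^0h;B^1h,\dots,B^mh\bigr).
\end{equation}

Finally, fix any set of \emph{generating invariants} $\kappa^\beta$, $\beta\geq1$. This means
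that every invariant function of $z$ is a function of $\iota(x)$, $\mbn$ and finitely many
$\kappa^\beta_{j;\mbK}=\mcD^j\s_\mbK\kappa^\beta$, denoted $[\bk]$. The set need not be finite or
independent; by \eqref{rep}, the invariants $\iota(u^\alpha_{j;\mbK})$ always form such a set.

\begin{Remark}\label{pde}
For P$\Delta$Es, omit $x$, $\de x$, the component $A^0$ and all coordinates with $j>0$, and put
$D=0$, $J=\mcJ=1$ and $\xi_r=0$. Every frame then counts as projectable, and everything below
applies unchanged.
\end{Remark}

\section{Auxiliary variables}\label{sec3}

Enlarge the prolongation space by the coordinates $w^\alpha_{j;\mbK}$ and by
$\mbc=(c^1,\dots,c^R)$, where $Dc^r=0$ and $\s_\mbK c^r=c^r$. Let $G$ act on these by the
linearized action and the adjoint representation:
\[
\wt w^\alpha_{j;\mbK}=\bigl(\wt u^\alpha_{j;\mbK}\bigr)',\qquad \wt c^{\,s}=a^s_r(g)c^r.
\]
The rules \eqref{prol} hold for $f=w^\alpha_{j;\mbK}$, because $J'=0$, and for $f=c^s$, because
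$a^s_r(g)$ is constant. By the chain rule, they hold for all functions on the enlarged space.
As $\rho$ is still a frame there, Section~\ref{frames} applies to such functions: invariant
operators preserve invariance, and the replacement rule is valid. The new variables have the
invariantizations
\begin{equation}\label{aux}
\sigma^\alpha:=\iota(w^\alpha)=\Theta^\alpha_\gamma w^\gamma,\qquad
\iota(c^s)=a^s_r(\rho)c^r.
\end{equation}

The formulas of \cite{WH} are stated in terms of the \emph{differential syzygies}
\begin{equation}\label{syz}
(\kappa^\beta)'=\mcH^\beta_\alpha\sigma^\alpha,
\end{equation}
in which each $\mcH^\beta_\alpha$ is an invariant operator.\footnote{We define
$\mcH^\beta_\alpha$ by \eqref{syz}, as is done in the proofs and examples of \cite{WH}. The closed
expression displayed in \cite[Section 7]{WH} omits contributions from the Jacobians; in
Example~\ref{run}, it would give $\mcD$ in place of $\mcD+\id$.} Such operators always exist.
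Substituting $\mbw=\Theta^{-1}\boldsymbol\sigma$ and $D=\mcJ\mcD$ puts $(\kappa^\beta)'$ in the
form $h^{j;\mbK}_\alpha(z)\,\mcD^j\s_\mbK\sigma^\alpha$. The chain rule gives
$\wt{f'}=(\wt f\,)'$, so $(\kappa^\beta)'$ is invariant. Hence applying $\iota$ replaces each
coefficient by an invariant and changes nothing else.

The general generator $\mbv=c^r\mbv_r$ has $\xi=c^r\xi_r$, $\eta^\alpha=c^r\eta^\alpha_r$ and
$Q^\alpha=c^rQ^\alpha_r$, which are functions on the enlarged space. Two of the identities in
\cite[Lemma 6.2]{WH} now say that $\xi$ and $Q^\alpha$ transform like $\de x$ and $w^\alpha$.

\begin{Lemma}\label{gen}
On the enlarged space, $\iota(\xi)=\mcJ\xi$ and $\iota(Q^\alpha)=\Theta^\alpha_\gamma Q^\gamma$.
\end{Lemma}

\begin{proof}
Multiplying \eqref{ad} by $c^r$ gives $\mbv=\wt\xi\,\p_{\wt x}+\wt\eta^\alpha\p_{\wt u^\alpha}$.
Therefore
\[
\wt\xi=\mbv(\wt x)=J\xi,\qquad
\wt Q^\alpha=\mbv(\wt u^\alpha)-\xi D\wt u^\alpha=\frac{\p\wt u^\alpha}{\p u^\gamma}\,Q^\gamma.
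\]
Now set $g=\rho$.
\end{proof}

\begin{Example}\label{run}
Our running example is \cite[Example 8.1]{WH}. The group $(\wt x,\wt u)=(bx,bu+a)$ has the
generators $\mbv_1=\p_u$ and $\mbv_2=x\p_x+u\p_u$, and $\wt\mbc=(bc^1-ac^2,c^2)$. For $x>0$, the
frame $b=1/x$, $a=-u/x$ gives $\iota(x)=1$, $\iota(u)=0$ and $\mcJ=\Theta=1/x$. The invariants
$\kappa^1=u_{1;0}$ and $\kappa^2=(u_{0;1}-u)/x$ have $\mcH^1=\mcD+\id$ and $\mcH^2=\s-\id$.
Furthermore,
\[
\iota(c^1)=\frac{c^1+uc^2}{x},\qquad \iota(\xi)=\iota(c^2)=c^2,\qquad
\iota(Q)=\iota(c^1)-\kappa^1\iota(c^2).
\]
\end{Example}

\section{The Euler--Lagrange equations in terms of invariants}\label{sec4}

From now on, the Lagrangian one-form $\Lrm(z)\,\de x$ is invariant, which means that
$\Lrm=\wt\Lrm J$. Setting $g=\rho$ gives $\Lrm=\mcJ\Lk$, where
$\Lk(\iota(x),\mbn,[\bk])=\iota(\Lrm)$. Define
\begin{equation}\label{defs}
\mcL_\beta=\frac{\p\Lk}{\p\kappa^\beta_{j;\mbK}}\,\mcD^j\s_\mbK,\qquad
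\E_{\kappa^\beta}(\Lk)=\mcL_\beta^*(1),\qquad
\mcE_\alpha=\bigl(\mcH^\beta_\alpha\bigr)^*\E_{\kappa^\beta}(\Lk).
\end{equation}
For a projectable frame, $\E_{\kappa^\beta}=(-\mcD)^j\s_{-\mbK}\,\p/\p\kappa^\beta_{j;\mbK}$ is
the Euler operator with respect to $\kappa^\beta$. In this case the prime annihilates $\iota(x)$
and $\mcJ$, and so commutes with $\mcD$. The chain rule gives
\begin{equation}\label{chainrule}
\Lrm'=\mcJ\,\mcL_\beta(\kappa^\beta)'.
\end{equation}

\begin{Proposition}[invariant Euler--Lagrange equations]\label{EL}
Let $\Lrm\,\de x$ be invariant and let $\rho$ be projectable. Then
$\E_{u^\gamma}(\Lrm)=\mcJ\Theta^\alpha_\gamma\mcE_\alpha$. Consequently,
\begin{equation}\label{ELid}
\E_{u^\alpha}(\Lrm)\,w^\alpha\,\de x=\mcE_\alpha\sigma^\alpha\,\iota(\de x),\qquad
\iota\bigl(\E_{u^\alpha}(\Lrm)\bigr)=\bigl(\mcH^\beta_\alpha\bigr)^*\E_{\kappa^\beta}(\Lk),
\end{equation}
and the Euler--Lagrange equations are equivalent to $\mcE_\alpha=0$, $\alpha=1,\dots,q$.
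\end{Proposition}

\begin{proof}
By \eqref{chainrule}, \eqref{syz} and \eqref{aux}, $\Lrm'=\mcJ P_\gamma w^\gamma$ with
$P_\gamma=\mcL_\beta\circ\mcH^\beta_\alpha\circ\Theta^\alpha_\gamma$. So \eqref{euler} gives
\[
\E_{u^\gamma}(\Lrm)=P_\gamma^\dagger(\mcJ)=\mcJ P_\gamma^*(1)
=\mcJ\Theta^\alpha_\gamma\bigl(\mcH^\beta_\alpha\bigr)^*\mcL_\beta^*(1)
=\mcJ\Theta^\alpha_\gamma\mcE_\alpha.
\]
Multiply by $w^\gamma\de x$ to obtain the first identity in \eqref{ELid}. As $\mcE_\alpha$ is
invariant, applying $\iota$ yields the second.
\end{proof}

\begin{Example}[Example~\ref{run} cont.]
Let $\Lrm=(u_{1;0})^2/(u_{0;1}-u)$, so that $\Lk=(\kappa^1)^2/\kappa^2$. With
$\phi=\kappa^1/\kappa^2$, we have $\mcL_1=2\phi$ and $\mcL_2=-\phi^2$. Thus
$x^2\E_u(\Lrm)=\mcE=2(\id-\mcD)\phi+(\id-\s^{-1})\phi^2$.
\end{Example}

\section{Equivariant conservation laws}\label{sec5}

By \eqref{parts}, there are invariant operators $F^i_\beta$ and $H^i_\alpha$, $i=0,\dots,m$, such
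that
\begin{alignat*}{2}
\mcL_\beta(\kappa^\beta)'&=\E_{\kappa^\beta}(\Lk)(\kappa^\beta)'+\iDiv(A_\bk),
&\qquad A^i_\bk&=F^i_\beta(\kappa^\beta)',\\
\E_{\kappa^\beta}(\Lk)\,\mcH^\beta_\alpha\sigma^\alpha&=\mcE_\alpha\sigma^\alpha+\iDiv(A_\mcH),
&\qquad A^i_\mcH&=H^i_\alpha\sigma^\alpha.
\end{alignat*}
Any such operators may be used. Combining these identities with \eqref{syz},
\eqref{chainrule} and \eqref{ELid} gives
\begin{equation}\label{var}
\Lrm'-\E_{u^\alpha}(\Lrm)\,w^\alpha=\mcJ\,\iDiv(A_\mcH+A_\bk).
\end{equation}
The left-hand side is the divergence that is denoted $\Div(A_\mbu)$ in \cite{WH}. So
\eqref{var} is Corollary 4.2 of that paper, and the last assertion of its Proposition 7.1.

\begin{Proposition}[Noether's conservation laws]\label{Noether}
Under the conditions of Proposition~\ref{EL}, let
\begin{equation}\label{Ar}
A^i_r=H^i_\alpha\bigl\{\iota(Q^\alpha_s)a^s_r(\rho)\bigr\}
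-F^i_\beta\bigl\{(\mcD\kappa^\beta)\,\iota(\xi_s)a^s_r(\rho)\bigr\}
+\delta^i_0\,\Lk\iota(\xi_s)a^s_r(\rho),\qquad i=0,\dots,m.
\end{equation}
Then $\iDiv(A_r)\,\iota(\de x)=-Q^\alpha_r\E_{u^\alpha}(\Lrm)\,\de x$ for $r=1,\dots,R$. In
particular, $\iDiv(A_r)=0$ on every solution of the Euler--Lagrange equations.
\end{Proposition}

\begin{proof}
By \eqref{aux}, the components of $A=c^rA_r$ are
\begin{equation}\label{A}
A^i=H^i_\alpha\,\iota(Q^\alpha)-F^i_\beta\bigl\{\iota(\xi)\,\mcD\kappa^\beta\bigr\}
+\delta^i_0\,\Lk\iota(\xi).
\end{equation}
Substitute $D^j\s_\mbK Q^\alpha$ for each $w^\alpha_{j;\mbK}$ in \eqref{var}. This substitution
commutes with all operators and, by \eqref{prv}, sends $f'$ to $\mbv(f)-\xi Df$.
Differentiating $\wt\kappa^\beta=\kappa^\beta$ and $\wt\Lrm J=\Lrm$ at the identity of $G$ gives
$\mbv(\kappa^\beta)=0$ and $\mbv(\Lrm)=-\Lrm D\xi$. So, by Lemma~\ref{gen},
\[
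\sigma^\alpha\mapsto\iota(Q^\alpha),\qquad
(\kappa^\beta)'\mapsto-\iota(\xi)\,\mcD\kappa^\beta,\qquad
\Lrm'\mapsto-D(\Lrm\xi)=-\mcJ\mcD\bigl\{\Lk\iota(\xi)\bigr\}.
\]
Thus \eqref{var} becomes $-Q^\alpha\E_{u^\alpha}(\Lrm)=\mcJ\,\iDiv(A)$. Take the coefficient of
$c^r$.
\end{proof}

\begin{Corollary}[equivariance]\label{equi}
The components \eqref{Ar} satisfy
\[
A^i_r=V^i_s\bigl(\iota(x),\mbn,[\bk]\bigr)\,a^s_r(\rho),\qquad\text{where}\quad
V^i_s=\iota(A^i_s).
\]
\end{Corollary}

\begin{proof}
In \eqref{A}, invariant operators act on invariants, so $A^i$ is invariant. By the replacement
rule,
\[
A^i_rc^r=\iota(A^i_s)\,\iota(c^s)=\iota(A^i_s)\,a^s_r(\rho)c^r.\qedhere
\]
\end{proof}

For P$\Delta$Es (see Remark~\ref{pde}), write $H^i_\alpha=\mathcal{C}^{i,\mbK}_\alpha\s_\mbK$.
Then \eqref{Ar} and its invariantization are
\[
A^i_r=\mathcal{C}^{i,\mbK}_\alpha\,\s_\mbK\bigl\{\iota(Q^\alpha_s)a^s_r(\rho)\bigr\},\qquad
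V^i_r=\mathcal{C}^{i,\mbK}_\alpha\bigl(\s_\mbK\iota(Q^\alpha_s)\bigr)\,
a^s_r\bigl(\iota(\s_\mbK\rho)\bigr),
\]
which are the explicit expressions in \cite[Proposition 5.1 and Corollary 5.2]{WH}. This
completes the proof of (a)--(c) for both types of equation.

\begin{Example}[Example~\ref{run} cont.]
Here $F^i_\beta=0$, $H^0=2\phi$ and $H^1=-(\s^{-1}\phi)^2$. So \eqref{A} gives both conservation
laws at once, already in equivariant form:
\[
A^0=2\phi\,\iota(c^1)-\phi\kappa^1\iota(c^2),\qquad
A^1=-(\s^{-1}\phi)^2\bigl\{\iota(c^1)-\kappa^1\iota(c^2)\bigr\}.
\]
\end{Example}

\section{Frames that are not projectable}\label{sec6}

Projectability entered the proofs only through \eqref{chainrule}. For an arbitrary frame,
$\iota(x)$ and $\mcJ$ may have nonzero variations, and $\mcD$ need not commute with the shifts.
Include $\iota(x)$ among the generating invariants, so that $\Lk=\Lk(\mbn,[\bk])$, and put
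$\kappa^0=\ln|\mcJ|$. Then $\wt\kappa^0=\kappa^0-\ln|J|$ and $J'=0$, so $(\kappa^0)'$ is
invariant. The argument following \eqref{syz} therefore gives invariant operators
$\mcH^0_\alpha$ with $(\kappa^0)'=\mcH^0_\alpha\sigma^\alpha$. Keep $\mcL_\beta$ as in
\eqref{defs} for $\beta\geq1$, and define one more invariant operator by
\[
\mcL_0h=\Lk h-\sum_{\beta\geq1}\sum_{j,\mbK}\sum_{l=1}^{j}
\frac{\p\Lk}{\p\kappa^\beta_{j;\mbK}}\,\mcD^{j-l}\bigl(\kappa^\beta_{l;\mbK}h\bigr).
\]
The function $-\mcL_0^*(1)$ is the analogue of the invariant Hamiltonian of Kogan and
Olver~\cite{KO}.

\begin{Proposition}\label{general}
Propositions~\ref{EL} and \ref{Noether} and Corollary~\ref{equi} hold for every moving frame,
provided that the sums over $\beta$ include $\beta=0$, that $\E_{\kappa^\beta}(\Lk)$ means
$\mcL_\beta^*(1)$ for all $\beta\geq0$, and that the argument of $F^i_0$ in \eqref{Ar} is taken
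to be $\mcD\{\iota(\xi_s)a^s_r(\rho)\}$.
\end{Proposition}

\begin{proof}
As $\mcJ'=\mcJ(\kappa^0)'$, we have $(\mcD f)'=\mcD(f')-(\mcD f)(\kappa^0)'$. Applying this $j$
times gives
\[
\bigl(\kappa^\beta_{j;\mbK}\bigr)'=\mcD^j\s_\mbK(\kappa^\beta)'
-\sum_{l=1}^j\mcD^{j-l}\bigl\{\kappa^\beta_{l;\mbK}(\kappa^0)'\bigr\},\qquad\beta\geq1.
\]
Hence the variation of $\Lrm=\mcJ\Lk$ is \eqref{chainrule}, summed over $\beta\geq0$, and
Proposition~\ref{EL} and \eqref{var} follow as before. The one-form $\mcJ\de x$ is invariant, so
the substitution in the proof of Proposition~\ref{Noether} sends $\mcJ'$ to $-D(\mcJ\xi)$. It
therefore sends $(\kappa^0)'$ to $-\mcD\,\iota(\xi)$, which adds the term
$-F^i_0\{\mcD\,\iota(\xi)\}$ to \eqref{A}. This term is invariant, so the proof of
Corollary~\ref{equi} is unchanged.
\end{proof}

\begin{Example}\label{chain}
A chain of particles with an inverse-square potential has the Lagrangian
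\[
\Lrm=\tfrac12(u_{1;0})^2-\Delta^{-2},\qquad \Delta=u_{0;1}-u>0.
\]
The one-form $\Lrm\,\de x$ is invariant under $(\wt x,\wt u)=(b^2x+a,bu)$, $b>0$, with generators
$\mbv_1=\p_x$ and $\mbv_2=2x\p_x+u\p_u$. No nonzero one-form $\mcJ(x)\,\de x$ is invariant, so
there is no projectable frame. The normalization $\iota(x)=0$, $\iota(\Delta)=1$ gives
$\mcJ=\Delta^{-2}$, $\Theta=\Delta^{-1}$ and $\Lk=\tfrac12\kappa^2-1$, where
$\kappa=\Delta u_{1;0}$. (Here the superscript on $\kappa$ is a power.) In terms of the
invariants $\lambda=(\s\Delta)/\Delta$ and $\nu=\Delta D\Delta$,
\[
(\ln\mcJ)'=-2(\lambda\s-\id)\sigma,\qquad
\kappa'=\{\mcD+\nu+\kappa(\lambda\s-\id)\}\sigma,\qquad
\s^*=(\s^{-1}\lambda)^2\,\s^{-1}.
\]
Therefore $\mcL_\beta\mcH^\beta=\kappa(\mcD+\nu)+2(\lambda\s-\id)$, and
\[
\Delta^3\E_u(\Lrm)=\mcE=\nu\kappa-\mcD\kappa+2(\s^{-1}\lambda)^3-2.
\]
With $\iota(c^1)=(c^1+2xc^2)/\Delta^2$ and $\iota(c^2)=c^2$, the conservation laws have the
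components
\[
A^0=\kappa\,\iota(u)\,\iota(c^2)-\bigl(\tfrac12\kappa^2+1\bigr)\iota(c^1),\qquad
A^1=2(\s^{-1}\lambda)^3\bigl\{\iota(u)\,\iota(c^2)-\kappa\,\iota(c^1)\bigr\}.
\]
The coefficient of $c^1$ in $DA^0+(\s-\id)(\mcJ A^1)=0$ is the conservation law for energy.
\end{Example}

\section{Concluding remarks}

Every step of the proof is an identity between functions of finitely many variables, so no
boundary or decay conditions arise. Maurer--Cartan invariants and curvature matrices remain
useful for finding small generating sets and for writing the invariants $V^i_s$ in terms of
them, but the structure of the conservation laws does not depend on them.

We have kept two restrictions from \cite{WH}: there is at most one continuous independent
variable, and the Lagrangian one-form is strictly invariant. Neither several continuous
variables nor invariance up to a divergence has been treated here.

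\end{document}
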